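\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\dd{\,{\rm d}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Global classical solutions in one-dimensional nonlinear thermoviscoelasticity with temperature dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a nonlinear thermoviscoelastic rod whose viscosity depends on the temperature as well as on the strain. The stored energy may be nonconvex, exponentially growing, or singular, and the viscosity varies between two arbitrary positive constants. We prove that initial data of any size give rise to a unique global classical solution, with temperature and stress bounded uniformly in time.
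\end{abstract}

\section*{Introduction}

Dafermos \cite{D} and Dafermos and Hsiao \cite{DH} proved in 1982 that the equations of one-dimensional nonlinear thermoviscoelasticity have global smooth solutions for large data. The theory was later extended to other boundary conditions and materials, including shape memory alloys, see \cite{CH,J,RZ,Wa}. In all these papers the viscosity is independent of the temperature. The restriction comes from the pointwise bound for the strain, which goes back to \cite{A,KS} and requires the viscous stress to be an exact time derivative.

Temperature dependent viscosities have recently been treated for a \emph{linear} elastic law. For a viscosity between two positive constants and a thermal stress growing at most like $\theta^b$ with $b<3/2$, Winkler constructed global weak solutions in \cite{W1}. In \cite{W2} he obtained classical solutions when the viscosity is uniformly close to a constant. Meyer \cite{M}, who allows a variable elastic modulus and uses other boundary conditions, replaced this closeness by concavity of the viscosity. He needs $b<5/6$, which excludes the usual linear thermal stress. For gases, the large data results of \cite{LYZZ,WZ,WZh} require a small parameter in the constitutive laws. We know of no global existence theorem for large classical solutions when the rod is nonlinearly elastic and the viscosity depends on the temperature.

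Here we prove such a theorem, with no smallness, monotonicity, or concavity assumption on the viscosity. It covers in particular the Landau--Devonshire model of shape memory alloys. For the linear elastic law, we also remove the closeness condition of \cite{W2} altogether. We do assume that the viscosity and the conductivity are bounded above and below, and that the thermal stress is subordinate to the elastic one at large strains. Purely entropic materials such as rubber or the ideal gas are therefore not included.

One of our estimates is adapted from the analysis of an oscillating elastoplastic beam by Eleuteri, Kopfov\'a, and Krej\v c\'\i\ \cite{EKK}. They take the time integral of the stress as an unknown, and estimate the constitutive operator at each point $x$ through its dependence on time. Their central step, which they call the Dafermos estimate, is to test the heat equation by $\theta^{-1/3}$, so that the viscous dissipation is controlled by the temperature it produces. We carry out this test on every scale around a given point, and bound the result by the temperature at that single point. A rescaling argument in the spirit of \cite{GS} then shows that the stress cannot concentrate. This takes the place of the classical strain bound.

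The model is described in Section \ref{mod}, and the results are stated in Section \ref{sta}. Section \ref{lin} recalls the linear theory that we need. The a priori estimates are derived in Section \ref{est}. Local solutions are constructed in Section \ref{loc}, and the proofs are completed in Section \ref{pro}.

\section{The model}\label{mod}

\subsection{Governing equations}

The rod occupies the interval $0\le x\le1$ and has unit density. We denote by $v$ the velocity, by $\theta>0$ the absolute temperature, and by $\ve$ the strain, which takes values in an open interval $J\subset\R$. The stress, internal energy, and heat flux are
\begin{equation}\label{con}
\sigma=W'(\ve)+f(\ve,\theta)+\mu(\ve,\theta)v_x,\qquad
\mathcal U=\theta+W(\ve),\qquad q=-\kappa(\ve,\theta)\theta_x .
\end{equation}
Here $W$ is the stored energy, $f$ the thermal stress, $\mu$ the viscosity, and $\kappa$ the conductivity. The balance laws are $\ve_t=v_x$, $v_t=\sigma_x$, and $\mathcal U_t+q_x=\sigma v_x$.

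The principal example is given by the free energy $\theta(1-\log\theta)+W(\ve)+\theta V(\ve)$. Then $f=\theta V'(\ve)$, the entropy is $\mathcal S=\log\theta-V(\ve)$, and the second principle holds in the form
\[
\mathcal S_t+\Big(\frac q\theta\Big)_x=\frac{\kappa\theta_x^2}{\theta^2}+\frac{\mu v_x^2}{\theta}\ge0 .
\]
A nonlinear dependence of $f$ on $\theta$ arises if the specific heat depends on the temperature and its primitive is taken as the new unknown.

\subsection{The integrated stress}

If $v^0$ is the initial velocity, then the function
\[
u(x,t)=\int_0^x v^0(y)\dd y+\int_0^t\sigma(x,\tau)\dd\tau
\]
satisfies
\begin{equation}\label{u}
u_x=v,\qquad u_t=\sigma=\mu u_{xx}+W'(\ve)+f .
\end{equation}
When $\mu=\mu(\ve)$, the term $\mu u_{xx}=\mu(\ve)\ve_t$ can be integrated in time, and a bound for $u$ leads to a bound for $\ve$. When $\mu$ depends on $\theta$, one is left with the integral of $u_t/\mu$, which is not controlled by the size of $u$. We shall therefore estimate $\sigma$ itself.

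\section{Statement of the problem}\label{sta}

Put $\Omega_T=(0,1)\times(0,T)$. With $\sigma$ given by \eqref{con}, we consider the system
\begin{align}
\ve_t&=v_x,\label{s1}\\
v_t&=\sigma_x,\label{s2}\\
\theta_t-(\kappa(\ve,\theta)\theta_x)_x&=\mu(\ve,\theta)v_x^2+f(\ve,\theta)v_x,\label{s3}\\
(\ve,v,\theta)(\cdot,0)&=(\ve^0,v^0,\theta^0).\label{ini}
\end{align}
The ends $x=0,1$ are insulated, and they are either both clamped or both free:
\begin{equation}\label{bou}
\theta_x=v=0\qquad\text{or}\qquad\theta_x=\sigma=0 .
\end{equation}

\begin{hypothesis}\label{h}\hfill
\begin{itemize}
\item[{\rm(i)}] $W\in C^3(J)$ is nonnegative, and $|W'|\to\infty$ at each finite endpoint of $J$. There are $\ve_-\le\ve_+$ in $J$ such that $W'(\ve)\le0$ for $\ve\le\ve_-$ and $W'(\ve)\ge0$ for $\ve\ge\ve_+$.
\item[{\rm(ii)}] $f,\mu,\kappa\in C^2(J\times(0,\infty))$, and $1/K_0\le\mu,\kappa\le K_0$ for some $K_0\ge1$.
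\item[{\rm(iii)}] $\theta|\mu_\theta|\le K_0$, and for every $\eta>0$ there is $C_\eta$ such that on $J\times(0,\infty)$
\[
\MM:=|W''|+|f_\ve|+\theta f_\theta^2+\frac{f^2}{\theta}+\mu_\ve^4
\le\eta\big(|W'|^{4/3}+\theta^2\big)+C_\eta .
\]
\item[{\rm(iv)}] For some $\alpha\in(0,1)$ we have $\ve^0\in C^{1+\alpha}[0,1]$ and $v^0,\theta^0\in C^{2+\alpha}[0,1]$, with $\ve^0\in J$ and $\theta^0>0$ on $[0,1]$. The data satisfy \eqref{bou}, and in the clamped case also $\sigma_x(\cdot,0)=0$ at $x=0,1$.
\end{itemize}
\end{hypothesis}

Condition (i) says that the material is a solid. The condition on $W''$ in (iii) limits the oscillations of $W$ rather than its growth. It holds for nonnegative polynomials, for $W=\exp(\ve^2)$, and for the Lennard-Jones energy $(\ve^{-6}-1)^2$ on $J=(0,\infty)$. By Young's inequality, $f=\theta V'(\ve)$ is admissible if $|V'|^4+|V''|^2\le\eta|W'|^{4/3}+C_\eta$ for every $\eta>0$. This includes linear thermal stresses. It also includes the Landau--Devonshire energy, in which $V$ is quadratic and $W$ has degree six.

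By a \emph{classical solution} in $\Omega_T$ we mean a solution with $\ve\in J$ and $\theta>0$ on $\overline\Omega_T$, and with
\[
\ve\in C^{1+\alpha,(1+\alpha)/2}(\overline\Omega_T),\qquad
v,\theta\in C^{2+\alpha,1+\alpha/2}(\overline\Omega_T).
\]

\begin{theorem}\label{t1}
Under Hypothesis \ref{h}, problem \eqref{s1}--\eqref{bou} has a unique classical solution in $\Omega_T$ for every $T>0$. The functions $\theta$, $v$, $v_x$, $\sigma$, and $W'(\ve)$ are bounded on $[0,1]\times[0,\infty)$.
\end{theorem}

For the system of \cite{W1,W2}, no bounds on the derivatives of $\mu$ and $f$ are needed.

\begin{theorem}\label{t2}
Let $J=\R$ and $W(\ve)=B\ve^2/2$, and let $B$ and $\kappa$ be positive constants. Let $\mu,f\in C^2[0,\infty)$ be functions of $\theta$ alone such that $1/K_0\le\mu\le K_0$, $f(0)=0$, and $f(\theta)=o(\theta^{3/2})$ as $\theta\to\infty$. If the data satisfy Hypothesis \ref{h}\,(iv), then the conclusion of Theorem \ref{t1} holds.
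\end{theorem}

\section{Function spaces, linear equations}\label{lin}

We abbreviate the parabolic H\"older space $C^{s,s/2}$ by $\CC^s$. By \emph{Schauder theory} we mean the following statement \cite[Theorems IV.5.2, IV.5.3]{LSU}. Let $0<\gamma<1$ and $a,h\in\CC^\gamma(\overline\Omega_T)$, with $a\ge1/K$. Prescribe initial data in $C^{2+\gamma}$, and compatible Dirichlet data in $C^{1+\gamma/2}$ or Neumann data in $C^{(1+\gamma)/2}$. Then $w_t=aw_{xx}+h$ has a unique solution in $\CC^{2+\gamma}(\overline\Omega_T)$. Its norm is bounded linearly by the norms of $h$ and of the data, with a constant depending only on $\gamma$, $K$, and upper bounds for $T$ and $\|a\|_{\CC^\gamma}$.

We also need three facts about measurable coefficients. Put $Q_R=(-R,R)\times(-R^2,0]$.

\begin{proposition}\label{pl}
Let $a$ be measurable with $1/K\le a\le K$. There are $\beta\in(0,1/2]$ and $C$, depending only on $K$, for which the following hold.
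\begin{itemize}
\item[{\rm(i)}] Every weak solution in $Q_2$ of
\begin{equation}\label{le}
w_t=(aw_x+g)_x+h
\end{equation}
satisfies
$\|w\|_{\CC^\beta(\overline Q_1)}\le C\big(\|w\|_{L^2(Q_2)}+\sup_t\|g(t)\|_{L^2(-2,2)}+\sup|h|\big)$.
\item[{\rm(ii)}] Let $w\ge0$ be continuous in $Q_3$, with $w_t\ge(aw_x)_x$ in the weak sense. Then for $0<\lambda<1$
\[
\int_{-4}^{-\lambda}\!\int_{-2}^2w\dd x\dd t\le C(K,\lambda)\,w(0,0).
\]
\item[{\rm(iii)}] If $a=a(x)$ is defined on $\R$, there is a nonnegative $H\in C^1((0,\infty);W^{2,2}(\R))$ such that
\[
H_t=aH_{xx},\qquad\int_\R\frac Ha\dd x=1,\qquad H+t|H_t|\le Ct^{-1/2}e^{-x^2/(Ct)} .
\]
\end{itemize}
\end{proposition}

Part (i) is the De Giorgi--Nash estimate \cite[Theorems III.8.1, III.10.1]{LSU}. Part (ii) is the weak Harnack inequality \cite{Mo,T}. In (iii), the substitution $\dd y=\dd x/a$ turns $a\partial_x^2$ into $\partial_y(a^{-1}\partial_y)$. The function $H$ is the heat kernel of this operator with pole at $0$, and the bounds are those of \cite{Ar,Da}.

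For a solution of \eqref{le} in $Q_{2R}$, set
\[
N_R=R^{1/2}\sup_{-4R^2<t\le0}\|g(t)\|_{L^2(-2R,2R)}+R^2\sup_{Q_{2R}}|h| .
\]
Rescaling (i), we obtain for $(x,t),(y,s)\in Q_R$
\begin{equation}\label{hol}
|w(x,t)-w(y,s)|\le C\Big(\frac{|x-y|+|t-s|^{1/2}}{R}\Big)^{\beta}\Big(\osc_{Q_{2R}}w+N_R\Big).
\end{equation}
If $h=0$, testing \eqref{le} by $w-w(0,0)$ times the square of a cut-off function gives
\begin{equation}\label{cac}
\iint_{Q_R}w_x^2\le CR\Big(\osc_{Q_{2R}}w\Big)^2+C\iint_{Q_{2R}}g^2 .
\end{equation}
The next lemma bridges the time lag in (ii).

\begin{lemma}\label{lag}
There are $\lambda\in(0,1/4]$ and $C$, depending only on $K$, with the following property. Put $P_R=(-R,R)\times(-R^2,-\lambda R^2)$. Then for every solution of \eqref{le} in $Q_{2R}$ and every $c\in\R$,
\[
\sup_{Q_R}|w-c|\le\frac18\osc_{Q_{2R}}w+CR^{-3}\iint_{P_R}|w-c|+CN_R .
\]
\end{lemma}

\begin{proof}
Let $(x,t)\in Q_R$. The points $(y,s)\in P_R$ with $|x-y|<\sqrt\lambda R$ and $|t-s|<2\lambda R^2$ form a set of measure at least $\lambda^{3/2}R^3$. We average \eqref{hol} over this set and choose $\lambda$ so that $C(3\sqrt\lambda)^\beta\le1/8$.
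\end{proof}

\section{A priori estimates}\label{est}

In this section Hypothesis \ref{h} holds, and $(\ve,v,\theta)$ is a classical solution in $\Omega_T$ for every $T<T^*\le\infty$. We put $p=W'(\ve)$ and regard $p,f,\mu,\kappa$ as functions of $(x,t)$.

We extend these functions to $x\in\R$ by reflection at $x=0$ and $x=1$. The functions $\theta,\mu,\kappa$ are reflected evenly. In the clamped case $v$ is odd and $\sigma,p,f$ are even. In the free case $v$ is even and $\sigma,p,f$ are odd. The extensions are $2$-periodic and satisfy
\begin{equation}\label{sys}
v_t=\sigma_x,\qquad\sigma=p+f+\mu v_x,\qquad
\theta_t-(\kappa\theta_x)_x=h:=\mu v_x^2+fv_x
\end{equation}
weakly on the whole line. Whenever we speak of a solution of \eqref{sys}, we assume the regularity that these extensions have: $v$ and $\theta>0$ are locally Lipschitz, $\sigma,\mu,\kappa$ are continuous, and $v_x,p,f$ are continuous except for jumps across a discrete set of lines $x=\text{const}$.

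Fix $0<t_*<\min\{1,T^*\}$. In Subsections \ref{ene} and \ref{uni}, constants may depend on the data, on $t_*$, and on the solution in $\Omega_{t_*}$, but not on $T$. In Subsections \ref{daf} and \ref{str} they depend only on the number $K$ appearing there.

\subsection{The energy estimate}\label{ene}

We test \eqref{s2} by $v$ and add the integral of \eqref{s3}. This gives
\begin{equation}\label{en}
\int_0^1\Big(\theta+W(\ve)+\frac{v^2}2\Big)(x,t)\dd x=\text{const}.
\end{equation}
For $t_*\le T<T^*$ define
\[
\Lambda=1+\max_{\overline\Omega_T}\big(|\sigma|+|p|+|f|\big),\qquad
\Theta=\max_{\overline\Omega_T}\theta .
\]
Then $|v_x|\le K_0\Lambda$ and $|h|\le C\Lambda^2$. We first express the other quantities in terms of $\Lambda$.

Let $r=\frac12\sqrt{t_*}\,\Lambda^{-2/3}$ and $t_0\in[t_*,T]$. The function $w(x,t)=r\theta(x_0+rx,t_0+r^2t)$ solves \eqref{le} in $Q_2$, with $g=0$ and a source bounded by $Cr^3\Lambda^2\le C$. By \eqref{en}, $\|w\|_{L^2(Q_2)}^2\le Cr\Theta$. Since $(x_0,t_0)$ is arbitrary, Proposition \ref{pl}\,(i) yields $r\Theta\le C(1+\sqrt{r\Theta})$, that is,
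\begin{equation}\label{th}
\Theta\le C\Lambda^{2/3}.
\end{equation}
Let $I$ be the interval $\ve(\overline\Omega_T)$, and put $\omega=1+\sup_{I\times(0,\Theta]}\MM$. We have $|W'|\le\Lambda$ on $I$. Hence Hypothesis \ref{h}\,(iii) and \eqref{th} imply
\begin{equation}\label{om}
\omega\le\eta\Lambda^{4/3}+C_\eta\qquad\text{for every }\eta>0 .
\end{equation}

We may assume that $[\ve_-,\ve_+]$ contains the range of $\ve^0$. Let $e\in I$ with $e>\ve_+$. Choose a point $x$ at which $\ve$ takes the value $e$, and the first time $t>0$ at which it does so. There $\ve_t\ge0$, and consequently $0\le W'(e)\le(\sigma-f)(x,t)$. The case $e<\ve_-$ is symmetric. Thus $\max|p|\le C+\max|\sigma|+\max|f|$. As $f^2\le\omega\Theta$, we obtain
\begin{equation}\label{la}
\Lambda\le C+2\max_{\overline\Omega_T}|\sigma|+2\sqrt{\omega\Theta}.
\end{equation}
For $e$ as above, the sign of $W'$ also gives
\[
W'(e)^2=W'(\ve_+)^2+2\int_{\ve_+}^eW'W''\le C+2\omega W(e),
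\]
and the same bound holds for $e<\ve_-$. By \eqref{en},
\begin{equation}\label{p2}
\int_0^1p^2(x,t)\dd x\le C\omega\qquad\text{for }t\le T .
\end{equation}

\subsection{The localized Dafermos estimate}\label{daf}

We now consider arbitrary solutions of \eqref{sys} such that
\begin{equation}\label{K}
1/K\le\mu,\kappa\le K,\qquad|v_x|+|p|\le K .
\end{equation}
The number $\lambda$ and the sets $P_R$ are those of Lemma \ref{lag}.

\begin{lemma}\label{ld}
Let \eqref{sys} and \eqref{K} hold in $\R\times[-\ell^2,0]$ with $\ell\ge3$, and let
\[
\theta(0,0)=1,\qquad\theta\le\ell^2,\qquad f^2\le\theta/\ell^2 .
\]
Then
\begin{gather}
\int_{-R^2}^{-\lambda R^2}\!\int_{-L}^L\big(|v_x|+|\sigma-p|\big)\dd x\dd t\le CL^{1/2}R^{3/2}
\qquad\text{for }0<L\le R\le\ell/3,\label{d1}\\
|\theta(x,t)-1|\le C(x^2+|t|)^{\beta/2}\qquad\text{in }Q_1 .\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
By Young's inequality,
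\begin{equation}\label{hlow}
h\ge\frac{v_x^2}{2K}-\frac{K\theta}{\ell^2}.
\end{equation}
Hence $e^{Kt/\ell^2}\theta$ is a supersolution of $w_t=(\kappa w_x)_x$. Let $R\le\ell/3$, and put $P_R'=(-2R,2R)\times(-4R^2,-\lambda R^2/2)$. Proposition \ref{pl}\,(ii) gives
\begin{equation}\label{har}
\iint_{P_R'}\theta\le CR^3 .
\end{equation}
Choose $\zeta\in C_c^1(P_R')$ with $0\le\zeta\le1$, $\zeta=1$ on $P_R$, and $\zeta_x^2+|\zeta_t|\le CR^{-2}$. Testing the heat equation by $\theta^{-1/3}\zeta^2$, we find
\[
\iint\Big(h\theta^{-1/3}+\frac\kappa3\theta^{-4/3}\theta_x^2\Big)\zeta^2
=\iint\big(2\kappa\theta^{-1/3}\theta_x\zeta\zeta_x-3\theta^{2/3}\zeta\zeta_t\big).
\]
We use \eqref{hlow} on the left and Young's inequality on the right. Since $\ell\ge R$, H\"older's inequality and \eqref{har} lead to
\begin{equation}\label{dm}
\iint_{P_R}\Big(\theta^{-1/3}v_x^2+\big[(\theta^{1/3})_x\big]^2\Big)
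\le CR^{-2}\iint_{P_R'}\theta^{2/3}\le CR .
\end{equation}
The function $\hat\theta(t)=\max_{|x|\le R}\theta(x,t)$ satisfies
\[
\hat\theta^{2/3}\le\frac CR\int_{-R}^R\theta^{2/3}\dd x+CR\int_{-R}^R\big[(\theta^{1/3})_x\big]^2\dd x .
\]
Therefore $\int_{-R^2}^{-\lambda R^2}\hat\theta^s\dd t\le CR^2$ for $s=2/3$, and then also for $s=1/3$ and $s=1/2$. On the domain of integration in \eqref{d1}, we obtain from \eqref{dm}
\[
\iint|v_x|\le\Big(\iint\theta^{-1/3}v_x^2\Big)^{1/2}\Big(\iint\theta^{1/3}\Big)^{1/2}\le CR^{1/2}(LR^2)^{1/2},
\]
while $\iint|f|\le CLR^2/\ell\le CL^{1/2}R^{3/2}$. As $\sigma-p=f+\mu v_x$, this proves \eqref{d1}.

Next put $m(R)=R^{-2}\sup_{Q_R}\theta$. We have $|f|\le1$, so $|h|\le C$. Lemma \ref{lag} with $c=0$ and \eqref{har} give
\[
m(R)\le\tfrac12m(2R)+C\qquad\text{for }1\le R\le\ell/3 .
\]
For $\ell/3\le R\le\ell$ we have $m(R)\le9$. By iteration, $m(2)\le C$, and \eqref{d2} follows from \eqref{hol}.
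\end{proof}

\subsection{A pointwise estimate of the stress}\label{str}

The following proposition is the main step. It assumes no modulus of continuity in $x$ for $p$, $f$, $\mu$, or $\kappa$.

\begin{proposition}\label{ps}
For every $K\ge1$ there is $\delta>0$ with the following property. Let \eqref{sys} and \eqref{K} hold in $\R\times[-1,0]$, and suppose that
\begin{gather}
f^2\le\theta\le\delta,\qquad|p(x,t)-p(x,0)|\le\delta|t|,\qquad\int_{-1}^1|p(x,0)|\dd x\le\delta,\label{a1}\\
|f(x,t)-f(x,0)|+|\mu(x,t)-\mu(x,0)|\le K\Big(|t|+\Big|\log\frac{\theta(x,t)}{\theta(x,0)}\Big|\Big).\label{a2}
\end{gather}
Then $|\sigma(0,0)|\le1/4$.
\end{proposition}

\begin{proof}
If not, there is a sequence of such solutions with $\delta\to0$ and $|\sigma(0,0)|>1/4$. We omit the index, and limits refer to this sequence unless stated otherwise.

Put $\ell=\theta(0,0)^{-1/2}$, so that $\ell\to\infty$. We replace $v$ and $\theta$ by $\ell v(x/\ell,t/\ell^2)$ and $\ell^2\theta(x/\ell,t/\ell^2)$. The other functions are evaluated at $(x/\ell,t/\ell^2)$ without change of amplitude. The new functions satisfy \eqref{a2} and the assumptions of Lemma \ref{ld}. Moreover, in $\R\times[-\ell^2,0]$,
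\begin{equation}\label{a3}
|\sigma|\le C,\quad f^2\le\delta,\quad|p(x,t)-p(x,0)|\le\frac{\delta|t|}{\ell^2},\quad\int_{-\ell}^\ell|p(x,0)|\dd x\le\delta\ell .
\end{equation}
We fix a nonnegative $\psi\in C_c^1(-1,-1/2)$ with integral one.

\medskip\noindent\emph{Step 1. The elastic stress tends to zero.}
Take $R=\ell/3$ and define
\[
s(x)=R^{-2}\int\sigma(x,t)\psi(t/R^2)\dd t .
\]
Since $\sigma_{xx}=v_{xt}$, we have $s''=-R^{-4}\int v_x\psi'(t/R^2)\dd t$. Thus $|s|\le C$ and $|s''|\le CR^{-2}$ on $\R$, whence $|s'|\le C/R$. By \eqref{d1} and \eqref{a3},
\begin{equation}\label{sp}
\int_{-L}^L|s(x)-p(x,0)|\dd x\le C(L/R)^{1/2}+2L\delta\qquad\text{for }L\le R .
\end{equation}
For $L=R$, this and \eqref{a3} give $R^{-1}\int_{-R}^R|s|\dd x\le C/R+5\delta\to0$. The functions $y\mapsto s(Ry)$ are uniformly Lipschitz, so $\max_{|x|\le R}|s|\to0$. Using \eqref{sp} again, now with $L$ fixed, we see that $p(\cdot,0)\to0$ in $L^1(-L,L)$. Since $p$ is bounded, \eqref{a3} yields
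\begin{equation}\label{S0}
\sup_{-\ell^2\le t\le0}\int_{-L}^L(p^2+f^2)\dd x\to0\qquad\text{for every }L>0 .
\end{equation}

\medskip\noindent\emph{Step 2. The viscous stress tends to zero.}
Now let $R>0$ be fixed, and put
\[
\phi(R)=\limsup\,\osc_{Q_R}v,\qquad\bar v(t)=R^{-1}\int v(x,t)\psi(x/R)\dd x .
\]
We have
\begin{equation}\label{mean}
\max_{|x|\le R}|v(x,t)-\bar v(t)|\le\int_{-R}^R|v_x|\dd x,\qquad
|\bar v'(t)|\le CR^{-2}\int_{-R}^R|\sigma|\dd x .
\end{equation}
As $v_x$ and $\sigma$ are bounded, it follows that $\phi(R)\le CR$.

On the other hand, \eqref{d1} with $L=R$ and \eqref{S0} give $\iint_{P_R}(|v_x|+|\sigma|)\le CR^2+o(1)$. With $c=\bar v(-R^2)$, we deduce from \eqref{mean} that
\[
R^{-3}\iint_{P_R}|v-c|\le C+o(1).
\]
The function $v$ solves \eqref{le} with $a=\mu$, $g=p+f$, and no source, and $N_R\to0$ by \eqref{S0}. Lemma \ref{lag} therefore yields $\phi(R)\le\frac14\phi(2R)+C$ for every $R>0$. Iterating, and using $4^{-j}\phi(2^jR)\le C2^{-j}R$, we find that $\phi$ is bounded on $(0,\infty)$.

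By \eqref{hol}, $\phi(L)\le C(L/R)^\beta\phi(2R)$ for all $R\ge L$. Letting $R\to\infty$, we obtain $\phi\equiv0$. Now \eqref{cac} and \eqref{S0} show that $v_x\to0$ in $L^2(Q_L)$, and hence
\begin{equation}\label{sig0}
\sigma\to0\quad\text{in }L^2(Q_L)\quad\text{for every }L>0 .
\end{equation}

\medskip\noindent\emph{Step 3. The value at the origin.}
We freeze the coefficients in time only. Put $\mu_0=\mu(\cdot,0)$, $S_0=(p+f)(\cdot,0)$, and
\[
\RR=p+f-S_0+(\mu-\mu_0)v_x,\qquad\text{so that}\quad\sigma-\RR=\mu_0v_x+S_0 .
\]
By \eqref{d2}, $\theta\ge1/2$ in a cylinder $Q_\rho$ with $\rho\le1$ depending only on $K$. In that cylinder, \eqref{a2}, \eqref{a3}, and \eqref{d2} give
\begin{equation}\label{RR}
|\RR(x,t)|\le C(x^2+|t|)^{\beta/2}.
\end{equation}
Since $|\RR|\le C$ everywhere, \eqref{RR} holds in the whole strip.

Let $H$ be the kernel of Proposition \ref{pl}\,(iii) for $a=\mu_0$. Below, $H$ and its derivatives are evaluated at $(x,-t)$. The functions $H$, $H_t$, $H_{xx}$, and hence $H_x$, have Gaussian decay, so we may test $v_{xt}=\sigma_{xx}$ by $H$. This gives
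\[
\frac{\dd}{\dd t}\int_\R(\sigma-\RR)\frac H{\mu_0}\dd x
=\int_\R\Big(\sigma H_{xx}-(\sigma-\RR)\frac{H_t}{\mu_0}\Big)\dd x
=\int_\R\RR\,\frac{H_t}{\mu_0}\dd x .
\]
By \eqref{RR}, the last integral is at most $C|t|^{\beta/2-1}$ in modulus. As $t\uparrow0$, the integral on the left tends to $\sigma(0,0)$, by \eqref{RR} and the continuity of $\sigma$. Integrating over $(-\tau,0)$ with $0<\tau\le1$, we obtain
\[
|\sigma(0,0)|\le C\tau^{-1/2}\int_\R|\sigma(x,-\tau)|\,e^{-x^2/(C\tau)}\dd x+C\tau^{\beta/2}.
\]
We average over $\tau\in(\tau_0/2,\tau_0)$ and use \eqref{sig0} together with $|\sigma|\le C$. The result is $1/4\le C\tau_0^{\beta/2}$ for every $\tau_0\in(0,1]$, a contradiction.
\end{proof}

\subsection{Uniform bounds}\label{uni}

We return to the solution $(\ve,v,\theta)$ on $[0,T^*)$.

\begin{proposition}\label{pu}
The numbers $\Lambda$, $\Theta$, and $\omega$ are bounded independently of $T<T^*$.
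\end{proposition}

\begin{proof}
By \eqref{th} and \eqref{om}, it suffices to bound $\Lambda$, which is nondecreasing in $T$. Suppose that $\Lambda\to\infty$ as $T\uparrow T^*$. Then
\[
\xi:=\omega\Lambda^{-4/3}\to0,\qquad\sqrt{\omega\Theta}\le C\sqrt\xi\,\Lambda .
\]
Let $\delta$ be given by Proposition \ref{ps} for $K=K_0+1$. Put $r=M\Lambda^{-2/3}$, with $M\ge1$ to be fixed below. For $x_0\in[0,1]$ and $t_0\in[t_*,T]$ define
\begin{equation}\label{sc}
\tilde v=\frac v{\Lambda r},\quad\tilde\theta=\frac\theta{(\Lambda r)^2},\quad
(\tilde\sigma,\tilde p,\tilde f)=\frac{(\sigma,p,f)}\Lambda,\quad\tilde\mu=\mu,\quad\tilde\kappa=\kappa,
\end{equation}
where the right hand sides are evaluated at $(x_0+rx,t_0+r^2t)$. Once $r^2\le t_*$, these functions satisfy \eqref{sys} and \eqref{K} in $\R\times[-1,0]$.

By \eqref{th}, $\tilde\theta\le C/M^2$, and we fix $M$ so that $\tilde\theta\le\delta$. Note that $\omega r^2=M^2\xi$ and $|\ve_t|\le K_0\Lambda$. The definition of $\omega$ and \eqref{p2} give
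\[
\tilde f^2\le M^2\xi\tilde\theta,\qquad|\tilde p_t|\le K_0M^2\xi,\qquad
\int_{-1}^1\tilde p^2\dd x\le\frac{C\omega}{\Lambda^2r}\le C\xi .
\]
On the rectangle $I\times(0,\Theta]$ we have $|f_\ve|\le\omega$, $\theta|f_\theta|\le\sqrt{\omega\Theta}$, $|\mu_\ve|\le\omega^{1/4}$, and $\theta|\mu_\theta|\le K_0$. Write $E=|\log(\tilde\theta(x,t)/\tilde\theta(x,0))|$. Changing first $\ve$ and then $\theta$, we find
\begin{align*}
|\tilde f(x,t)-\tilde f(x,0)|&\le K_0M^2\xi|t|+C\sqrt\xi\,E,\\
|\tilde\mu(x,t)-\tilde\mu(x,0)|&\le K_0M^2\xi^{1/4}|t|+K_0E .
\end{align*}
Hence \eqref{a1} and \eqref{a2} hold for $T$ close to $T^*$, uniformly in $(x_0,t_0)$. Proposition \ref{ps} gives $|\sigma(x_0,t_0)|\le\Lambda/4$. From \eqref{la} we obtain
\[
\Lambda\le C+\tfrac12\Lambda+C\sqrt\xi\,\Lambda,
\]
which is impossible as $\Lambda\to\infty$.
\end{proof}

\section{Local solutions}\label{loc}

This section does not use Hypothesis \ref{h}\,(iii). It does use the uniqueness of classical solutions, which is proved independently in Subsection \ref{unq}.

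\subsection{Construction}\label{cst}

We write \eqref{s2}--\eqref{s3} as
\begin{equation}\label{nd}
v_t=\mu v_{xx}+b_1,\qquad\theta_t=\kappa\theta_{xx}+b_2,
\end{equation}
where
\begin{align*}
b_1&=(W''+f_\ve+\mu_\ve v_x)\ve_x+(f_\theta+\mu_\theta v_x)\theta_x,\\
b_2&=(\kappa_\ve\ve_x+\kappa_\theta\theta_x)\theta_x+\mu v_x^2+fv_x .
\end{align*}
At a free end, the boundary condition is $v_x=-(W'+f)/\mu$.

For $\tau\le1$, let $X$ be the set of triples in $\CC^{1+\alpha}(\overline\Omega_\tau)^3$ that satisfy \eqref{ini} and lie within distance $d_0$ of the initial data. We take $d_0>0$ so small that $(\ve,\theta)$ stays in a fixed compact subset of $J\times(0,\infty)$. The set $X$ is convex, and compact in the uniform norm.

Given an element of $X$, we use it to evaluate $\mu,\kappa,b_1,b_2$ and the boundary data. We solve the resulting linear problems \eqref{nd} and put $\ve=\ve^0+\int_0^tv_x$. The compatibility conditions hold by Hypothesis \ref{h}\,(iv), so Schauder theory bounds $v$ and $\theta$ in $\CC^{2+\alpha}$ independently of $\tau$. The new triple is therefore within distance $C\tau^{(1-\alpha)/2}$ of the data in $\CC^{1+\alpha}$, and belongs to $X$ for small $\tau$.

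This map of $X$ into itself is continuous, by compactness and by uniqueness for the linear problems. Schauder's fixed point theorem provides a classical solution. The time $\tau$ depends only on the norms of the data and on a compact set containing the values of $(\ve^0,\theta^0)$. We denote the maximal interval of existence by $[0,T^*)$.

\subsection{Higher order estimates}

\begin{lemma}\label{lc}
If $v_x$ is bounded and $(\ve,\theta)$ stays in a compact subset of $J\times(0,\infty)$ on $[0,1]\times[0,T^*)$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
Suppose that $T^*<\infty$. All bounds below are uniform up to $T^*$. The functions $\sigma$ and $h$ are bounded, and so is $v$ by \eqref{en}. Proposition \ref{pl}\,(i), applied after reflection, bounds $\theta$ in $\CC^{2\gamma}$ with $\gamma=\min\{\alpha,\beta/2\}$.

We first show that $\ve$ is H\"older continuous in $x$. For $x\ne y$ put $d=|x-y|$ and
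\[
e(t)=\ve(x,t)-\ve(y,t),\qquad D(t)=u(x,t)-u(y,t),\qquad a(t)=1/\mu(x,t).
\]
By \eqref{u},
\[
|D|\le Cd,\qquad|D'|\le C,\qquad|e'-aD'|\le C(|e|+d^\gamma).
\]
The function $a$ is $\gamma$-H\"older. Its mollification $a_d$ on the scale $d$ satisfies $|a-a_d|\le Cd^\gamma$ and $|a_d'|\le Cd^{\gamma-1}$. Integrating $a_dD'$ by parts, we obtain $|\int_0^taD'|\le Cd^\gamma$. Gronwall's lemma gives $|e|\le Cd^\gamma$, so $\ve$ is bounded in $\CC^\gamma$.

Schauder theory now applies to \eqref{u}, where $u_x=0$ or $u_t=0$ at the ends. It bounds $u$ in $\CC^{2+\gamma}$, hence $v$ in $\CC^{1+\gamma}$ and $h$ in $\CC^\gamma$. The function $z=\int_0^x\theta\dd y$ solves
\[
z_t=\kappa z_{xx}+\int_0^xh\dd y,\qquad z(0,t)=0,\qquad z_t(1,t)=\int_0^1h\dd y,
\]
so $\theta=z_x$ is bounded in $\CC^{1+\gamma}$ as well.

It follows that $b_1$ and $b_2$ are affine in $\ve_x$, with coefficients bounded in $\CC^\gamma$. At a free end, the boundary value of $v_x$ is bounded in $C^{(1+\gamma)/2}$. Since $\ve_x=\ve_x^0+\int_0^tv_{xx}$, the norm $Y(t)=\|v\|_{\CC^{2+\gamma}(\overline\Omega_t)}$ satisfies
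\[
Y(t)\le C+C\|\ve_x\|_{\CC^\gamma(\overline\Omega_t)}\le C+C\Big(\int_0^tY^2\dd\tau\Big)^{1/2}.
\]
Gronwall's lemma bounds $Y$ and $\|\ve_x\|_{\CC^\gamma}$, and then \eqref{nd} bounds $\theta$ in $\CC^{2+\gamma}$. In particular, $\ve$ is Lipschitz and $v,\theta$ are bounded in $\CC^{1+\alpha}$. We may thus repeat this paragraph with $\alpha$ in place of $\gamma$.

Consequently, the triples $(\ve,v,\theta)(\cdot,t)$, $t<T^*$, satisfy Hypothesis \ref{h}\,(iv) with uniform bounds. By Subsection \ref{cst} the solution extends beyond $T^*$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{pro}

\subsection{Existence}\label{exi}

Assume Hypothesis \ref{h}. By Proposition \ref{pu} and \eqref{en}, the functions $\theta,v,v_x,\sigma,W'(\ve)$ are bounded on $[0,1]\times[0,T^*)$. Moreover,
\[
h\ge-\frac{f^2}{4\mu}\ge-\frac{K_0\omega}4\,\theta\ge-C\theta,
\]
and the comparison principle gives $\theta\ge e^{-Ct}\min\theta^0$.

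Suppose that $T^*<\infty$. Then $\ve$ is bounded by \eqref{s1}, and the bound for $W'(\ve)$ keeps it away from the finite endpoints of $J$. So $(\ve,\theta)$ stays in a compact subset of $J\times(0,\infty)$, contrary to Lemma \ref{lc}. Hence $T^*=\infty$.

\subsection{Uniqueness}\label{unq}

Let $(\hat\ve,\hat v,\hat\theta)$ be the difference of two classical solutions in $\Omega_T$ with the same data. Let $\mu_1,\kappa_1$ be the coefficients of the first solution, and put $Z=|\hat\ve|+|\hat\theta|$. Both solutions have bounded $v_x$ and $\theta_x$. The differences of the stresses, heat fluxes, and sources therefore satisfy
\[
|\hat\sigma-\mu_1\hat v_x|+|\hat q+\kappa_1\hat\theta_x|\le CZ,\qquad|\hat h|\le C(Z+|\hat v_x|).
\]
We test the differences of \eqref{s1}, \eqref{s2}, \eqref{s3} by $\hat\ve$, $\hat v$, $\hat\theta$, respectively. The boundary terms vanish by \eqref{bou}, and Young's inequality gives
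\[
\frac{\dd}{\dd t}\int_0^1(\hat\ve^2+\hat v^2+\hat\theta^2)\dd x+\frac1{K_0}\int_0^1(\hat v_x^2+\hat\theta_x^2)\dd x\le C\int_0^1(\hat\ve^2+\hat\theta^2)\dd x .
\]
By Gronwall's lemma the two solutions coincide. This proves Theorem \ref{t1}.

\subsection{The linear elastic law}

Under the assumptions of Theorem \ref{t2}, the identity \eqref{en}, Section \ref{loc}, and Subsection \ref{unq} remain valid. We bound the temperature of the maximal solution directly. The passage below from H\"older continuity to a Morrey bound for the dissipation is known from the thermistor problem, see \cite{YL}.

For $t_*\le T<T^*$ put $\Sigma=1+\max_{\overline\Omega_T}|f|$ and $r=\frac12\sqrt{t_*}\,\Sigma^{-2/3}$. We rescale around a point $(x_0,t_0)$ with $t_0\in[t_*,T]$ as in \eqref{sc}, with $r^{-3/2}$ in place of $\Lambda$. Then \eqref{sys} holds in $\R\times[-4,0]$, and $|\tilde f|\le1$. Since $p^2=2BW(\ve)$, the identity \eqref{en} gives
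\begin{equation}\label{ul}
\int_{y-2}^{y+2}\big(\tilde\theta+\tilde v^2+\tilde p^2\big)(x,t)\dd x\le C\qquad\text{for }y\in\R,\ -4\le t\le0 .
\end{equation}
By Proposition \ref{pl}\,(i), $\tilde v$ is bounded in $\CC^\beta$ on each cylinder $(y,0)+Q_1$. As $\beta\le1/2$ and $|\tilde h|\le C(1+\tilde v_x^2)$, it follows from \eqref{cac} that
\begin{equation}\label{mor}
\iint_{(y,0)+Q_R}|\tilde h|\le CR^{1+2\beta}\qquad\text{for }y\in\R,\ 0<R\le1/2 .
\end{equation}
Let $G$ be the heat kernel on $\R$ with diffusivity $\kappa$. Then
\[
\tilde\theta(0,0)=\int_\R G(x,\tfrac14)\,\tilde\theta(x,-\tfrac14)\dd x+\int_{-1/4}^0\int_\R G(x,-t)\,\tilde h\dd x\dd t .
\]
The first term is bounded by \eqref{ul}. For the second, let $R=2^{-j}$ with $j\ge1$. On the slab $-R^2<t\le-R^2/4$ we have $G(x,-t)\le CR^{-1}e^{-x^2/(CR^2)}$. We cover the slab by the cylinders $(kR,0)+Q_R$, $k\in\mathbb Z$. By \eqref{mor}, it contributes at most $CR^{2\beta}$. Summing over $j$, we obtain $\tilde\theta(0,0)\le C$, and therefore $\Theta\le C\Sigma^{2/3}$.

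The assumption on $f$ gives $\Sigma\le\eta\Theta^{3/2}+C_\eta$ for every $\eta>0$. Hence $\theta\le\Theta^*$ on $[0,1]\times[0,T^*)$ for some constant $\Theta^*$.

We now modify $f$ and $\mu$ for $\theta>\Theta^*+1$ so that they are constant for large $\theta$, keeping their regularity and the bounds for $\mu$. Since $f(0)=0$, the modified functions satisfy Hypothesis \ref{h}, possibly with a larger $K_0$. Our solution also solves the modified problem, so the bounds of Subsection \ref{exi} apply to it, and Lemma \ref{lc} excludes $T^*<\infty$. This proves Theorem \ref{t2}.

\begin{thebibliography}{99}\small

\bibitem{A} G. Andrews, On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$, J. Differential Equations 35 (1980), 200--231.

\bibitem{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, Bull. Amer. Math. Soc. 73 (1967), 890--896.

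\bibitem{CH} Z. Chen, K.-H. Hoffmann, On a one-dimensional nonlinear thermoviscoelastic model for structural phase transitions in shape memory alloys, J. Differential Equations 112 (1994), 325--350.

\bibitem{D} C. M. Dafermos, Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity, SIAM J. Math. Anal. 13 (1982), 397--408.

\bibitem{DH} C. M. Dafermos, L. Hsiao, Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity, Nonlinear Anal. 6 (1982), 435--454.

\bibitem{Da} E. B. Davies, Pointwise bounds on the space and time derivatives of heat kernels, J. Operator Theory 21 (1989), 367--378.

\bibitem{EKK} M. Eleuteri, J. Kopfov\'a, P. Krej\v c\'\i, A new phase field model for material fatigue in an oscillating elastoplastic beam, Discrete Contin. Dyn. Syst. 35 (2015), 2465--2495.

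\bibitem{GS} B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{J} S. Jiang, Global large solutions to initial boundary value problems in one-dimensional nonlinear thermoviscoelasticity, Quart. Appl. Math. 51 (1993), 731--744.

\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., Providence, 1968.

\bibitem{LYZZ} H. Liu, T. Yang, H. Zhao, Q. Zou, One-dimensional compressible Navier--Stokes equations with temperature dependent transport coefficients and large data, SIAM J. Math. Anal. 46 (2014), 2185--2228.

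\bibitem{M} F. Meyer, Global smooth solutions in a one-dimensional thermoviscoelastic model with temperature-dependent parameters, arXiv:2602.05621.

\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{RZ} R. Racke, S. Zheng, Global existence and asymptotic behavior in nonlinear thermoviscoelasticity, J. Differential Equations 134 (1997), 46--67.

\bibitem{T} N. S. Trudinger, Pointwise estimates and quasilinear parabolic equations, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{WZh} H. Wang, R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data, arXiv:2609.24435.

\bibitem{WZ} T. Wang, H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity, Math. Models Methods Appl. Sci. 26 (2016), 2237--2275.

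\bibitem{Wa} S. J. Watson, Unique global solvability for initial-boundary value problems in one-dimensional nonlinear thermoviscoelasticity, Arch. Ration. Mech. Anal. 153 (2000), 1--37.

\bibitem{W1} M. Winkler, Large-data solutions in one-dimensional thermoviscoelasticity involving temperature-dependent viscosities, arXiv:2504.20480.

\bibitem{W2} M. Winkler, Large-data regular solutions in a one-dimensional thermoviscoelastic evolution problem involving temperature-dependent viscosities, arXiv:2504.20473.

\bibitem{YL} G. Yuan, Z. Liu, Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value, SIAM J. Math. Anal. 25 (1994), 1157--1166.

\end{thebibliography}

\end{document}
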